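# The minimal telescoper of a meromorphic modular form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t$ be a modular function and $g$ a meromorphic modular form of weight $k\ge2$. Au proved that some recurrence operator $L$ satisfies $L(t^ng)=D^{k-1}(t^nR_n)$, and bounded its order. We determine the minimal order exactly, for all $t$, $g$, $k$ and every lattice in $\mathrm{SL}_2(\mathbb R)$. For $k\ge3$ we also find the orders of the irreducible factors of the minimal operator, and show that it determines $k$ and, up to conjugation, $t$. It follows that minimal three-term recurrences with distinct characteristic roots, such as Apéry's, do not occur above weight $4$.

## 1. Introduction

Let $\Gamma\subset \mathrm{SL}_2(\mathbb R)$ be a lattice, and let $\mathcal A_k(\Gamma)$ be the space of meromorphic modular forms of weight $k$. Fix an integer $k\ge2$, a nonconstant $t\in\mathcal A_0(\Gamma)$ and a nonzero $g\in\mathcal A_k(\Gamma)$. Put $D=\frac1{2\pi i}\frac d{d\tau}$, and let $\mathbf S$ be the shift $n\mapsto n+1$.

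An operator $L=\sum_j p_j(n)\mathbf S^j\in\mathbb C(n)[\mathbf S]$ is a *telescoper* if
$$L(t^ng)=D^{k-1}(t^nR_n)$$
for some *certificate* $R_n\in\mathcal A_{2-k}(\Gamma)\otimes\mathbb C(n)$. Telescopers form a left ideal. Its monic generator is the *minimal telescoper* $L_{t,g}$.

### 1.1. Previous results

Suppose that $\Gamma$ is commensurable with $\mathrm{SL}_2(\mathbb Z)$. Let $S\subset X(\Gamma)$ be a finite set containing the cusps, the zeros and poles of $t$, and the poles of $g$. Let $\mathcal M_k^S$ be the space of forms with poles in $S$. The main theorem of Au [1, Theorem 1.2] is
$$\operatorname{ord}L_{t,g}\le\dim\bigl(\mathcal M_k^S/D^{k-1}\mathcal M_{2-k}^S\bigr)-\delta_{k,2}.\tag{1}$$
Au lowers this bound when $g$ vanishes at suitable cusps or has a character [1, Proposition 5.5, Theorem 8.1]. He establishes minimality in special cases, including a weight 4 family of level one and Zagier's weight 3 recurrences [1, §6.2, Lemma 7.2]. To my knowledge these are the best results on the order.

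The sequel [2] gives a related two-variable identity for genus-zero groups without cusp forms. The quotient in (1) is a de Rham cohomology group; see Brown and Fonseca [4].

### 1.2. New results

Three pieces of data enter our formula.

**The group.** Let $G=\{\gamma\in\mathrm{SL}_2(\mathbb R):t\circ\gamma=t\}$. It is discrete, because $t$ is injective on some open set. Hence it is a lattice containing $\pm\Gamma$ with finite index. Let $X=X(G)$ have genus $h$. For the map $t:X\to\mathbb P^1$, let $\delta$ be its degree, $e_y$ its ramification index at $y$, and $Z\subset X$ its set of zeros and poles.

**The representation.** Let $U$ be the span of the forms $g|_k\gamma$ for $\gamma\in G$. The group $G$ acts on $U$ through a finite quotient. Let $V$ be the space of polynomials in $\tau$ of degree at most $k-2$, with the action $|_{2-k}$. Note that $-I$ acts trivially on $U\otimes V$.

For $y\in X$, let $\gamma_y$ generate, modulo $\pm I$, the stabilizer in $G$ of a point or cusp above $y$. For a $G$-submodule $E\subset U$ put
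$$c_y(E)=\operatorname{rank}(\gamma_y-1\mid E\otimes V),\qquad d(E)=(k-1)(2h-2+|Z|)\dim E+\sum_{y\notin Z}c_y(E).$$
Only elliptic points and cusps contribute to the sum.

**The residues.** For $a\in\mathbb C^\times$, let $\mathcal R_a$ be the $\mathbb C$-span of the following sequences:

- $n\mapsto\operatorname{Res}_{\tau=z}t^ngP\,d\tau$, where $z\in\mathbb H$, $t(z)=a$ and $P\in V$;
- $n\mapsto\operatorname{CT}\bigl((t^ng)|_k\alpha\bigr)$, where $\alpha\in\mathrm{SL}_2(\mathbb R)$ and $\alpha\infty$ is a cusp at which $t=a$.

Here CT is the constant Fourier coefficient. Put $\nu_a=\dim\mathcal R_a$ and $\nu=\sum_a\nu_a$.

**Theorem A.** *Let $k\ge3$.*

1. **Order.** *We have*
$$\boxed{\operatorname{ord}L_{t,g}=d(U)+\nu.}$$
2. **Characteristic polynomial.** *As $n\to\infty$, the coefficients of $L_{t,g}$ tend to those of $\prod_{a\in\mathbb C^\times}(\mathbf S-a)^{m_a}$, where*
$$m_a=\nu_a+\sum_{t(y)=a}\bigl((k-1)(e_y-1)\dim U+c_y(U)\bigr).$$
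3. **Factorization.** *Write $U=U_1\oplus\dots\oplus U_l$ with each $U_i$ irreducible. Every factorization of $L_{t,g}$ into irreducibles in $\mathbb C(n)[\mathbf S]$ has $l$ factors of orders $d(U_1),\dots,d(U_l)$ and $\nu$ further factors of order one. In particular, $L_{t,g}$ is irreducible if and only if $U$ is irreducible and $\nu=0$.*
4. **Degree.** *Every telescoper with coefficients in $\mathbb C[n]$ has a certificate polynomial in $n$. The least degree in $n$ of such a nonzero telescoper, of any order, is $(k-1)\delta\dim U$. Some nonzero telescoper has a certificate independent of $n$ if and only if $\delta=\dim U=1$.*
5. **Rigidity.** *Let $(\tilde t,\tilde g)$ be another pair, on any lattice and of weight $\tilde k\ge3$. Then $L_{\tilde t,\tilde g}=L_{t,g}$ if and only if $\tilde k=k$ and some $\gamma\in\mathrm{SL}_2(\mathbb R)$ satisfies $\tilde t\circ\gamma=t$ and $\tilde U|_k\gamma=U$.*

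Weight two has a different answer.

**Theorem A′.** *Let $k=2$. Let $W$ be the $\mathbb C$-span of the conjugates of $gt/t'$ over $\mathbb C(t)$, and let $T_a$ be the local monodromy at $t=a$. Put $m_a=\nu_a+\operatorname{rank}(T_a-1\mid W)$. Then $L_{t,g}$ has order $\sum_{a\in\mathbb C^\times}m_a$ and characteristic polynomial $\prod_a(\mathbf S-a)^{m_a}$.*

In classical creative telescoping, a sum can satisfy a shorter recurrence than its minimal telescoper. This does not happen for the following sequences.

**Theorem B.** *Let $k\ge3$, and let $c_n$ be one of these sequences:*

- *$\operatorname{CT}(t^ng)$, where $\infty$ is a cusp at which $t$ has a pole, and every real period of $t$ is a period of $g$;*
- *$\operatorname{Res}_{\tau=z}t^ngP\,d\tau$, where $0\ne P\in V$ and $z\in\mathbb H$ is a pole of $t$ that is not elliptic for $G$.*

*Then an operator in $\mathbb C(n)[\mathbf S]$ annihilates $c_n$ for all large $n$ if and only if it is a left multiple of $L_{t,g}$.*

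For example, let $x=q+O(q^2)$ be a modular function. Expand a nonzero form $f\in\mathbb C[[q]]$ of integral weight $w\ge1$ on the same group as $f=\sum c_nx^n$. Then $c_n=\operatorname{CT}(x^{-n}f\,Dx/x)$. Taking $t=1/x$, $g=f\,Dx/x$ and $k=w+2$ gives the exact order of the shortest recurrence for every such expansion.

**Corollary C.** *Let $k\ge3$. Let $\Sigma$ be the set of values in $\mathbb C^\times$ taken by $t$ at the cusps and at the zeros of $t'$ in $\mathbb H$. Then*
$$\operatorname{ord}L_{t,g}\ \ge\ |\Sigma|\Bigl\lfloor\frac{k-1}2\Bigr\rfloor\dim U\ \ge\ \Bigl\lfloor\frac{k-1}2\Bigr\rfloor,$$
*and the last value is attained for every $k$. If $\operatorname{ord}L_{t,g}\le2$, then $k\le6$. If moreover $k\in\{5,6\}$, then $G$ is a triangle group and the characteristic polynomial is $(\mathbf S-a)^2$ for some $a$.*

So weight 4, the weight of Apéry's recurrence for $\zeta(3)$, is the largest in which $L_{t,g}$ can have order two and distinct characteristic roots.

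### 1.3. Method and credit

We pass from recurrences to differential equations by the algebraic Mellin transform of Loeser and Sabbah [6]; see also Bloch and Vlasenko [3]. The differential equations satisfied by modular forms are classical [10, §5.4].

Proposition 2 is in substance known from the theory of the Mellin transform and of Weyl closure [6, 9], and we include a direct proof. The main step is Proposition 5, which determines the relevant solution space and all its monodromy submodules. It combines Mackey's irreducibility argument with a rigidity lemma of the kind used for families of curves [5].

## 2. Telescopers as differential operators

Let $\mathfrak D=\mathbb C[n][\mathbf S]$ and $\theta=x\,d/dx$. The substitution
$$\mathbf S=x,\qquad n=-\theta$$
respects the relation $\mathbf Sn=(n+1)\mathbf S$ and identifies $\mathfrak D$ with $\mathbb C[x][\theta]$. We write $\operatorname{ord}L$ for the degree in $\mathbf S$. The order of $L$ as a differential operator is $\deg_nL$.

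Put $\lambda=t'/t$. Taking $x=t$ and $\theta=\lambda^{-1}d/d\tau$ makes $\mathfrak D$ act on the field $\mathcal F$ of meromorphic functions on $\mathbb H$.

**Lemma 1.** *An operator $L\in\mathfrak D$ has a certificate polynomial in $n$ if and only if $L(gP/\lambda)=0$ for all $P\in V$. The certificate is unique, and for $L\neq0$ it has degree $\deg_nL-(k-1)$.*

*Proof.* Let $\nabla=d/d\tau+n\lambda$ act on $\mathcal F[n]$. After rescaling $R$ by a constant, the telescoping identity reads
$$F:=\sum_jp_j(n)t^jg=\nabla^{k-1}R.\tag{2}$$
The operator $\nabla$ raises degrees in $n$ by exactly one, and the forms $t^jg$ are linearly independent. This gives uniqueness and the degree.

The identity
$$n^{i+1}f=\nabla(n^if/\lambda)-n^i(f/\lambda)'\tag{3}$$
shows that $\mathcal F[n]=\mathcal F\oplus\nabla\mathcal F[n]$. Define a $\mathbb C$-linear map $\varepsilon:\mathcal F[n]\to\mathcal F$ by $\varepsilon(n^if)=(-\theta)^i(f/\lambda)$. Then $\varepsilon\nabla=0$, and $\varepsilon$ is injective on $\mathcal F$. Hence $\ker\varepsilon=\nabla\mathcal F[n]$.

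Also $\varepsilon(\tau^j\nabla H)=-j\,\varepsilon(\tau^{j-1}H)$. By induction on $r$,
$$F\in\nabla^r\mathcal F[n]\iff\varepsilon(\tau^jF)=0\quad\text{for }0\le j<r.$$
Since $\varepsilon(PF)=L(gP/\lambda)$, the condition in the lemma is equivalent to the solvability of (2) in $\mathcal F[n]$.

It remains to show that a solution $R$ is modular. For $\alpha\in\mathrm{SL}_2(\mathbb R)$, Bol's identity gives
$$D^{k-1}\bigl((t^nR)|_{2-k}\alpha\bigr)=\bigl(D^{k-1}(t^nR)\bigr)|_k\alpha$$
for every integer $n$. So $R|_{2-k}\alpha$ solves (2) for the pair $(t\circ\alpha,g|_k\alpha)$. For $\alpha\in\Gamma$, uniqueness gives $R|_{2-k}\alpha=R$.

By (3), the coefficients of $R|_{2-k}\alpha$ lie in the differential field generated by $t\circ\alpha$ and $g|_k\alpha$. Therefore $R$ is meromorphic at the cusps. ∎

It follows that $L_{t,g}$ does not depend on the choice of $\Gamma$. Forms with characters of finite order are thus included.

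Differentiation does not remove poles. Hence a certificate is holomorphic wherever $g$, $t$ and $1/t$ are holomorphic in $\mathbb H$. In the setting of (1) it lies in $\mathcal M^S_{2-k}\otimes\mathbb C(n)$, so our telescopers are the same as Au's.

## 3. The minimal recurrence of a Fuchsian space

Let $B\subset\mathbb P^1$ be a finite set containing $0$ and $\infty$, and let $\Pi=\pi_1(\mathbb P^1\setminus B,x_0)$. A *Fuchsian space* is a finite-dimensional space $W$ of holomorphic germs at $x_0$ with two properties:

- its elements continue along all paths in $\mathbb P^1\setminus B$, and $W$ is $\Pi$-stable;
- in a local parameter $s$ at any point of $B$, the continuations are finite sums of terms $s^\alpha(\log s)^j\phi(s)$ with $\phi$ meromorphic.

By the classical Wronskian construction, $W$ is the solution space of a monic operator $\Lambda\in\mathbb C(x)[\theta]$ with regular singularities. For $A\in\mathfrak D$, the space $AW$ is Fuchsian and $A:W\to AW$ is $\Pi$-equivariant.

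For each $a\in\mathbb C^\times$, continue $W$ along a fixed path to a neighbourhood of $a$. Let $T_a$ be the local monodromy. The elements of $W^{T_a}$ are meromorphic at $a$. Let $W_a\subset W^{T_a}$ consist of those that are holomorphic. Put
$$m_a(W)=\dim W/W_a,\qquad d(W)=\sum_{a\in\mathbb C^\times}\operatorname{rank}(T_a-1\mid W).$$

We use the following theorem of Perron [8]; see also [7, §1].

> A linear differential operator of order $N$ with coefficients holomorphic at $a$, whose leading coefficient vanishes there to order $v$, has at least $N-v$ linearly independent solutions holomorphic at $a$.

**Proposition 2.** *The left ideal $\mathbb C(n)\cdot\operatorname{Ann}_{\mathfrak D}W$ of $\mathbb C(n)[\mathbf S]$ has a monic generator $L_W$ of order $m=\sum_am_a(W)$. As $n\to\infty$, its coefficients tend to those of $\chi(\mathbf S)=\prod_a(\mathbf S-a)^{m_a(W)}$.*

*Proof. Lower bound.* Let $0\ne L\in\mathfrak D$ annihilate $W$. Put $N=\deg_nL$, and let $b(\mathbf S)$ be the coefficient of $n^N$. As a differential operator, $L$ has leading term $\pm b(x)x^N(d/dx)^N$.

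The quotient $W/W_a$ embeds in the solution space of $L$ modulo the solutions holomorphic at $a$. Perron's theorem therefore shows that $b$ vanishes at $a$ to order at least $m_a(W)$. Hence
$$\chi\mid b,\qquad \operatorname{ord}L\ge\deg b\ge m.\tag{4}$$

*Upper bound.* Put $r=\dim W$. For $A\in\mathbb C(x)[\theta]$, let $\sum_{j<r}\kappa_j(A)\theta^j$ be the remainder of $A$ on right division by $\Lambda$. This defines a left $\mathbb C(x)$-linear map $\kappa$ to $\mathbb C(x)^r$, whose kernel annihilates $W$.

Let $\mathfrak D_N$ be the $\mathbb C$-span of the $x^j\theta^i$ with $0\le j\le m$ and $0\le i\le N$. We claim that
$$\dim_{\mathbb C}\kappa(\mathfrak D_N)\le mN+O(1).\tag{5}$$
The vectors in $\kappa(\mathfrak D_N)$ have poles only in a fixed finite set, consisting of $0$, $\infty$ and the singular points of $\Lambda$. We count their polar parts.

Let $s$ be the local parameter $x-a$, or $1/x$ at infinity. By Fuchs's criterion, $\Lambda$ has holomorphic coefficients when it is made monic as a polynomial in $s\,d/ds$. By induction, $\kappa((s\,d/ds)^i)$ is holomorphic at $s=0$ for every $i$.

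At $0$ and $\infty$ we have $s\,d/ds=\pm\theta$. So the pole orders there are at most $m$, and these points contribute $O(1)$.

Now let $a\in\mathbb C^\times$ and $A\in\mathfrak D_N$. The operator $s^NA$ is a polynomial in $s\,d/ds$ with holomorphic coefficients. So $\kappa(A)$ has a pole of order at most $N$ at $a$.

Let $(v_i)$ be a basis of $W_a$. The matrix $M=(\theta^jv_i)_{i,\,0\le j<r}$ is holomorphic at $a$. By the Wronskian criterion it has rank $r-m_a(W)$ over the field of meromorphic germs. Moreover, $M\kappa(A)=(Av_i)_i$ is holomorphic.

Put $M$ in Smith normal form over the ring of holomorphic germs at $a$. After an invertible holomorphic change of coordinates independent of $N$, we see that $r-m_a(W)$ coordinates of $\kappa(A)$ have poles of bounded order. The polar parts at $a$ therefore span a space of dimension at most $m_a(W)N+O(1)$. A rational vector is determined by its polar parts up to a constant, and (5) follows.

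Since $\dim\mathfrak D_N=(m+1)(N+1)$, some nonzero $L\in\mathfrak D_N$ annihilates $W$ when $N$ is large. By (4), it has order exactly $m$, and $b$ is a nonzero constant multiple of $\chi$. Dividing $L$ by its coefficient of $\mathbf S^m$ proves the assertion about the limit. ∎

For $w\in W^{T_a}$, define the sequence
$$\operatorname{res}_a(w)_n=\operatorname{Res}_{x=a}x^{n-1}w\,dx.$$
It has the form $p(n)a^n$ with $p$ a polynomial, and it is zero exactly when $w\in W_a$. Thus
$$m_a(W)=\operatorname{rank}(T_a-1\mid W)+\dim\operatorname{res}_a(W^{T_a}).\tag{6}$$
Integration by parts gives $\operatorname{res}_a(Aw)=A\operatorname{res}_a(w)$ for $A\in\mathfrak D$.

**Proposition 3.** *Let $W=W^{(1)}\oplus\dots\oplus W^{(l)}$ be Fuchsian, where each $W^{(i)}$ is an irreducible $\Pi$-module with $d(W^{(i)})>0$. Then every factorization of $L_W$ into irreducibles consists of $l$ factors of orders $d(W^{(i)})$ and possibly further factors of order one.*

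*Proof.* By the Jordan–Hölder theorem it suffices to find one such factorization. We use two facts about a nonzero $A\in\mathfrak D$.

(i) If $K$ is the kernel of $A$ on $W$, then $d(K)\le\operatorname{ord}A$. This follows from Proposition 2 and (6).

(ii) If $A$ is a right factor of $L_W$, then $L_W=L_{AW}A$ up to a left factor in $\mathbb C(n)^\times$. Indeed, an operator $Q\in\mathfrak D$ annihilates $AW$ exactly when $QA$ annihilates $W$.

We induct on $\operatorname{ord}L_W$. The case $W=0$ is trivial. Otherwise we choose an irreducible right factor $A$ as follows.

*Case 1: $W^{T_a}\ne W_a$ for some $a$.* Then $L_W$ annihilates a nonzero sequence $p(n)a^n$ for large $n$. By division with remainder, $A=p(n)\mathbf S-a\,p(n+1)$ is a right factor. By (i), its kernel $K$ on $W$ is either zero or irreducible with $d(K)=1$.

*Case 2: $W^{T_a}=W_a$ for all $a$.* Put $K=W^{(1)}$. Then $L_K$ has order $d(K)$ and is a right factor of $L_W$. Choose a nonzero $A=p(n)L_K\in\mathfrak D$ that annihilates $K$. By (i), its kernel on $W$ is exactly $K$.

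Suppose $A$ had a right factor $A_1\in\mathfrak D$ with $0<\operatorname{ord}A_1<d(K)$. By (i), $A_1$ would be injective on the irreducible module $K$. By (ii), the cofactor would then have order at least $d(A_1K)=d(K)$, which is impossible. So $A$ is irreducible.

In both cases, apply (ii) and the induction hypothesis to $AW\cong W/K$. ∎

## 4. The Fuchsian space of a modular form

Let $B$ be a finite set containing $0$, $\infty$ and the values of $t$ at the cusps, at the zeros of $t'$ and at the poles of $g$. Then
$$t:\mathbb H\setminus t^{-1}(B)\longrightarrow\mathbb P^1\setminus B$$
is a connected covering. It is the composite of a Galois covering with group $G/\{\pm I\}$ and a covering of degree $\delta$.

A *branch* is a germ $\sigma$ at $x_0$ of a local inverse of $t$. The group $\Pi$ acts transitively on branches by continuation, written $\sigma\mapsto\sigma^\beta$. This action commutes with the free action of $G/\{\pm I\}$, which has $\delta$ orbits.

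Choose a normal subgroup $\Gamma'$ of finite index in $G$ with $\Gamma'\subset\Gamma$. Let $E\subset\mathcal A_k(\Gamma')$ be a finite-dimensional $G$-stable space, such as $U$. For each branch $\sigma$, define a linear map on $E\otimes V$ by
$$[f\otimes P]_\sigma=f(\sigma)P(\sigma)\,\theta\sigma.$$
For $\beta\in\Pi$ and $\gamma\in G$ we have
$$([\xi]_\sigma)^\beta=[\xi]_{\sigma^\beta},\qquad[\xi]_{\gamma\sigma}=[\xi|\gamma]_\sigma.\tag{7}$$
Thus $W(E)=\sum_\sigma[E\otimes V]_\sigma$ is finite-dimensional and $\Pi$-stable.

Near a point of $B$, a branch is either a convergent Puiseux series or a Möbius transform of the logarithm of one. The second case occurs at cusps. Using the Laurent and Fourier expansions of the forms in $E$, we see that $W(E)$ is Fuchsian.

By (7), $W(U)$ is spanned by the germs $[g\otimes P]_\sigma=(gP/\lambda)\circ\sigma$. Lemma 1 and Proposition 2 therefore show that nonzero telescopers exist and that
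$$L_{t,g}=L_{W(U)}.\tag{8}$$

We next show that for $k\ge3$ there are no linear relations between inequivalent branches.

**Lemma 4.** *Let $k\ge3$, and let $\Pi_0\subset\Pi$ have finite index. Let $\sigma,\tilde\sigma$ be nonconstant germs that continue along all paths in $\mathbb P^1\setminus B$ with values in $\mathbb H$. Suppose that*
$$\sigma^\beta=\rho(\beta)\sigma,\qquad\tilde\sigma^\beta=\tilde\rho(\beta)\tilde\sigma\qquad(\beta\in\Pi_0),$$
*where $\rho,\tilde\rho$ are homomorphisms onto lattices in $\mathrm{PSL}_2(\mathbb R)$. If the two resulting projective representations of $\Pi_0$ on $V$ are equivalent, then $\tilde\sigma=\gamma\sigma$ for some $\gamma\in\mathrm{SL}_2(\mathbb R)$.*

*Proof.* Since $k\ge3$, the group $\mathrm{PSL}_2(\mathbb C)$ embeds in $\mathrm{PGL}(V)$. Lattices are Zariski dense, so an equivalence of the two representations normalizes this subgroup. Every algebraic automorphism of $\mathrm{PSL}_2(\mathbb C)$ is inner. Hence $\tilde\rho=\gamma\rho\gamma^{-1}$ for some $\gamma\in\mathrm{PSL}_2(\mathbb C)$.

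Both lattices have limit set $\mathbb P^1(\mathbb R)$, so $\gamma$ preserves this circle. Thus $\phi=\gamma\sigma$ takes values in the upper or the lower half-plane, and it has monodromy $\tilde\rho$.

Suppose that $\phi\ne\tilde\sigma$. Let $Y$ be the covering of $\mathbb P^1\setminus B$ corresponding to $\Pi_0$. It is a compact Riemann surface with finitely many points removed. The function
$$\psi=\log\frac{|\tilde\sigma-\phi|^2}{\operatorname{Im}\tilde\sigma\,|\operatorname{Im}\phi|}$$
is single-valued and subharmonic on $Y$. Away from the zeros of $\tilde\sigma-\phi$, its Laplacian is
$$\frac{|\tilde\sigma'|^2}{(\operatorname{Im}\tilde\sigma)^2}+\frac{|\phi'|^2}{(\operatorname{Im}\phi)^2}.$$
So $\psi$ is not constant.

Let $\phi^+$ be whichever of $\phi,\bar\phi$ lies in $\mathbb H$. For $z,w\in\mathbb H$ at hyperbolic distance $\operatorname{dist}(z,w)$,
$$|z-w|^2\le|z-\bar w|^2=4\operatorname{Im}z\operatorname{Im}w\,\cosh^2\bigl(\tfrac12\operatorname{dist}(z,w)\bigr).$$
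Hence $\psi\le\log4+\operatorname{dist}(\tilde\sigma,\phi^+)$.

Consider a punctured disc $0<|s|<1$ around a puncture of $Y$. A point $s$ near $0$ can be joined to a fixed base point by a path of hyperbolic length $O(\log\log(1/|s|))$. By the Schwarz–Pick lemma, the images of this path under $\tilde\sigma$ and $\phi^+$ are no longer. Therefore $\psi(s)\le C\log\log(1/|s|)$ near $0$.

It follows that $\psi+\epsilon\log|s|\to-\infty$ for every $\epsilon>0$. Applying the maximum principle and letting $\epsilon\to0$ shows that $\psi$ is bounded above near the puncture. So $\psi$ extends subharmonically to the compact surface, and is constant. This is a contradiction.

Thus $\tilde\sigma=\gamma\sigma$. In particular $\gamma$ preserves $\mathbb H$, so it lies in $\mathrm{PSL}_2(\mathbb R)$. ∎

**Proposition 5.** *Let $k\ge3$, and let $\sigma_1,\dots,\sigma_\delta$ represent the $G$-orbits of branches.*

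(a) *The map $(\xi_i)\mapsto\sum_i[\xi_i]_{\sigma_i}$ is an isomorphism $(E\otimes V)^{\oplus\delta}\to W(E)$.*

(b) *The $\Pi$-submodules of $W(E)$ are exactly the spaces $W(E')$ with $E'$ a $G$-submodule of $E$.*

*Proof.* Let $\Pi_0$ be any finite-index subgroup of $\Pi$ that preserves each of the finitely many $\Gamma'$-orbits of branches. Let $\bar\Gamma'$ be the image of $\Gamma'$ in $\mathrm{PSL}_2(\mathbb R)$. It acts linearly on $V$, since $-I\notin\Gamma'$ when $k$ is odd.

The rule $\sigma^\beta=\rho_\sigma(\beta)\sigma$ defines a homomorphism $\rho_\sigma:\Pi_0\to\bar\Gamma'$. By transitivity, the full stabilizer in $\Pi$ of the orbit $\Gamma'\sigma$ maps onto $\bar\Gamma'$. Hence $\rho_\sigma(\Pi_0)$ has finite index in $\bar\Gamma'$ and is a lattice. By Zariski density, $\rho_\sigma$ makes $V$ an irreducible $\Pi_0$-module, which we call $V_\sigma$.

(a) By (7), the map $[\,\cdot\,]_\sigma:E\otimes V_\sigma\to W(E)$ is $\Pi_0$-equivariant, with trivial action on $E$. Its kernel therefore has the form $E_0\otimes V_\sigma$. Since $[f\otimes1]_\sigma=0$ forces $f=0$, the kernel vanishes.

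If $V_{\sigma_i}\cong V_{\sigma_j}$, then Lemma 4 gives $\sigma_j=\gamma\sigma_i$ with $\gamma\in\mathrm{SL}_2(\mathbb R)$. Then $t\circ\gamma=t$ on an open set, so $\gamma\in G$ and $i=j$. Thus the spaces $[E\otimes V]_{\sigma_i}$ are isotypic of distinct types, and their sum is direct.

(b) A $\Pi$-submodule $W'$ is the sum of its $\Pi_0$-isotypic components. These have the form
$$W'\cap[E\otimes V]_\sigma=[E_\sigma\otimes V]_\sigma$$
for subspaces $E_\sigma\subset E$. The first rule in (7) gives $E_{\sigma^\beta}=E_\sigma$. By transitivity, $E'=E_\sigma$ is independent of $\sigma$. The second rule then gives $E'|\gamma=E'$ for all $\gamma\in G$. Hence $W'=W(E')$. ∎

## 5. Local monodromy

Fix $a\in\mathbb P^1$, continue the branches to a small punctured disc around $a$, and write $T=T_a$. Let $y\in X$ lie above $a$. Choose a point or cusp $z$ above $y$ and a branch $\sigma$ with values near $z$.

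The branches $\sigma^{T^j}$, for $0\le j<e_y$, represent the $G$-orbits of branches near $y$. For a suitable generator $\gamma_y$ of the stabilizer of $z$, we have $\sigma^{T^{e_y}}=\gamma_y\sigma$.

For $\xi=\sum f_i\otimes P_i$ put $\omega_\xi=\sum f_iP_i\,d\tau$. If $\xi$ is fixed by $\gamma_y$, then $\omega_\xi$ descends to a punctured neighbourhood of $y$, and
$$\operatorname{tr}_y\xi=\sum_{j=0}^{e_y-1}[\xi]_{\sigma^{T^j}}$$
is fixed by $T$. Integrating over a small loop around $y$ gives
$$\operatorname{Res}_{x=a}x^{n-1}(\operatorname{tr}_y\xi)\,dx=\operatorname{Res}_y t^n\omega_\xi.\tag{9}$$

**Lemma 6.** *Let $a\in\mathbb C^\times$.*

(a) *If $k\ge3$ and $E\subset U$ is a $G$-submodule, then*
$$\operatorname{rank}(T_a-1\mid W(E))=\sum_{t(y)=a}\bigl((k-1)(e_y-1)\dim E+c_y(E)\bigr).\tag{10}$$
*Consequently $d(W(E))=d(E)$.*

(b) *For every $k\ge2$, we have $\operatorname{res}_a\bigl(W(U)^{T_a}\bigr)=\mathcal R_a$.*

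*Proof.* (a) In the decomposition of Proposition 5(a), $T$ cyclically permutes the $e_y$ summands belonging to $y$, and $T^{e_y}$ acts on the first one by $\gamma_y$. So the traces give an isomorphism
$$\bigoplus_{t(y)=a}(E\otimes V)^{\gamma_y}\longrightarrow W(E)^T.$$
Counting dimensions proves (10). To sum over $a$, use the Riemann–Hurwitz formula in the form
$$\sum_{y\notin Z}(e_y-1)=2h-2+|Z|.\tag{11}$$

(b) The traces span $W(U)^T$. For $k\ge3$ this was just shown. For $k=2$, the operator $T$ has finite order on $W(U)$. The invariants are then spanned by the $T$-averages of the germs $[\xi]_\sigma$, and these averages are traces.

By (9), we must compute the span of the sequences $\operatorname{Res}_yt^n\omega_\xi$ for $\xi\in(U\otimes V)^{\gamma_y}$.

Suppose first that $z\in\mathbb H$. The map $\xi\mapsto(\operatorname{Res}_zt^n\omega_\xi)_n$ is defined on all of $U\otimes V$ and is invariant under the finite group generated by $\gamma_y$. By averaging, it has the same image on the invariants as on the whole space. On the invariants it is a nonzero constant multiple of the residue at $y$.

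Suppose next that $z$ is a cusp. After conjugating, we may take $z=\infty$ and $\gamma_y$ a translation. It acts with finite order on $U$ and as a single unipotent Jordan block on $V$. By the Jordan decomposition,
$$(U\otimes V)^{\gamma_y}=U^{\gamma_y}\otimes1.$$
The residue at $y$ for $f\otimes1$ is a fixed nonzero multiple of $\operatorname{CT}(t^nf)$. By averaging, the map $f\mapsto(\operatorname{CT}(t^nf))_n$ has the same image on $U^{\gamma_y}$ as on $U$.

Finally, $U$ is spanned by the forms $g|\gamma$, and replacing $g$ by $g|\gamma$ amounts to replacing $z$ by $\gamma z$. The total span is therefore $\mathcal R_a$. ∎

Call $y\in X\setminus Z$ *special* if it is a cusp, an elliptic point, or a point with $e_y>1$. The values of $t$ at the special points form the set $\Sigma$ of Corollary C.

**Lemma 7.** *Let $k\ge3$. A special point exists, and each special point contributes at least $\lfloor(k-1)/2\rfloor\dim E$ to (10). In particular, $d(E)>0$ for $E\neq0$.*

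*Proof.* If there were no special point, (11) would give $h=0$ and $|Z|=2$. Then $X$ would be a sphere with at most two elliptic points and cusps in total. The Gauss–Bonnet formula excludes this for a lattice.

A point with $e_y>1$ contributes at least $(k-1)\dim E$.

At a cusp, $\gamma_y$ acts on $V$ as a single Jordan block. At an elliptic point, its eigenvalues on $V$ are $\zeta^{k-2},\zeta^{k-4},\dots,\zeta^{2-k}$ with $\zeta^2\ne1$, so consecutive eigenvalues differ. In both cases every eigenspace in $V$ has dimension at most $\lceil(k-1)/2\rceil$. Diagonalizing $\gamma_y$ on $E$ gives $c_y(E)\ge\lfloor(k-1)/2\rfloor\dim E$. ∎

## 6. Proofs of the main results

Write $W=W(U)$.

**Theorem A(1), A(2) and Theorem A′.** By (6) and Lemma 6(b),
$$m_a(W)=\operatorname{rank}(T_a-1\mid W)+\nu_a.$$
Apply (8) and Proposition 2. For $k\ge3$, Lemma 6(a) evaluates the ranks and their sum. For $k=2$, the germs $(gt/t')\circ\sigma$ that span $W$ are the conjugates of $gt/t'$ over $\mathbb C(t)$. ∎

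**Theorem A(3).** By Proposition 5, $W=\bigoplus_iW(U_i)$ is a decomposition into irreducible $\Pi$-modules. By Lemmas 6 and 7, $d(W(U_i))=d(U_i)>0$. So Proposition 3 applies. By part (1), the number of additional first-order factors is $\nu$. ∎

**Theorem A(4).** Let $L\in\mathfrak D$ be a telescoper. By Lemma 1, $p(n)L$ annihilates $W$ for some nonzero polynomial $p$. So $LW$ consists of solutions of $p(-\theta)$, which has no singular point in $\mathbb C^\times$. Hence $d(LW)=0$.

But $LW$ is a quotient of the semisimple module $W$, all of whose irreducible summands have $d>0$. Therefore $LW=0$, and the certificate is polynomial by Lemma 1.

Thus the telescopers in $\mathfrak D$ are exactly the elements of $\operatorname{Ann}_{\mathfrak D}W$. A nonzero one satisfies
$$\deg_nL\ge\dim W=(k-1)\delta\dim U.$$
Equality is attained by clearing the denominators of $\Lambda$.

By (2), a telescoper whose certificate is independent of $n$ lies in $\mathfrak D$. The last assertion now follows from the degree formula in Lemma 1. ∎

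**Theorem A(5).** Replacing $(t,g)$ by $(t\circ\gamma,g|_k\gamma)$ does not change $W$, and $W$ depends on $g$ only through $U$. This proves sufficiency.

Conversely, suppose the minimal telescopers agree. Choose $B$, $x_0$ and $\Pi_0$ suitable for both pairs. By the proof of part (4), $W$ and $\tilde W$ have the same annihilator in $\mathfrak D$. Each is the full solution space of an element of that annihilator, so $W=\tilde W$.

Comparing irreducible $\Pi_0$-submodules gives $V_\sigma\cong\tilde V_{\tilde\sigma}$ for some branches $\sigma$ of $t$ and $\tilde\sigma$ of $\tilde t$. Hence $k=\tilde k$. Lemma 4 gives $\tilde\sigma=\gamma\sigma$, so $\tilde t\circ\gamma=t$.

Conjugating by $\gamma$, we may assume that $\tilde t=t$. Choose $\Gamma'\subset\Gamma\cap\tilde\Gamma$. Then
$$W(U+\tilde U)=W(U)=W(\tilde U).$$
Comparing dimensions by Proposition 5(a) gives $U=\tilde U$. ∎

**Theorem B.** Let $y\in X$ be the given pole of $t$. Put $\xi=g\otimes1$ in the first case and $\xi=g\otimes P$ in the second. The hypotheses ensure that $\xi$ is fixed by $\gamma_y$.

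The function $w=\operatorname{tr}_y\xi$ is meromorphic at $x=\infty$. By (9),
$$w=C\sum_{n\in\mathbb Z}c_nx^{-n},\qquad C\ne0,$$
and $c_n=0$ for $n\ll0$. For $L\in\mathfrak D$ we have $Lw=C\sum_n(Lc)_nx^{-n}$.

So $(Lc)_n=0$ for all large $n$ if and only if $Lw$ is a Laurent polynomial. This holds if and only if $p(n)Lw=0$ for some nonzero polynomial $p$.

An operator that annihilates $w$ also annihilates the $\Pi$-module generated by $w$. By Proposition 5(b), this module is $W(E)$ for some $G$-submodule $E\subset U$. The branches in $\operatorname{tr}_y\xi$ are pairwise inequivalent, so Proposition 5(a) gives $\xi\in E\otimes V$. Hence $g\in E$ and $E=U$. The theorem now follows from (8). ∎

**Corollary C.** The inequalities follow from Theorem A(2) and Lemma 7. They show that order at most $2$ forces $k\le6$.

Let $k\in\{5,6\}$, and suppose the order is at most $2$. Every special point contributes at least $2$, and one with $e_y>1$ contributes at least $4$. So there is exactly one special point $y$, and $e_y=1$. The characteristic polynomial is then $(\mathbf S-t(y))^2$.

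By (11), $h=0$ and $|Z|=2$. Thus $X$ has at most three elliptic points and cusps in total, and $G$ is a triangle group.

For sharpness, take $t=j$, so that $G=\mathrm{SL}_2(\mathbb Z)$. Let $g$ be $\eta^{2k}$ or $E_6\eta^{2k-12}$. Each has weight $k$ and a character of finite order, so $\dim U=1$. We have $\nu=0$, and the only special point is $\tau=i$, where $e_y=1$.

There $\gamma_y$ acts on $U\otimes V$ as an involution with $k-1$ alternating eigenvalues $\pm1$. The signs are opposite for the two forms, because $E_6/\eta^{12}$ changes sign under $\tau\mapsto-1/\tau$. One of the two forms therefore gives order $\lfloor(k-1)/2\rfloor$. ∎

## 7. Examples

**Apéry's function.** Let
$$t=\left(\frac{\eta(\tau)\eta(6\tau)}{\eta(2\tau)\eta(3\tau)}\right)^{12}.$$
This is a Hauptmodul for $G=\langle\Gamma_0(6),w_6\rangle$, where $w_6$ is the Fricke involution. The set $Z$ consists of the two cusps. There are two elliptic points, both of order $2$, at which $t=(\sqrt2\pm1)^4$.

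For $k=4$, their stabilizers act on $V$ with eigenvalues $-1,1,-1$. For every nonzero weakly holomorphic $g$ of weight $4$ on $\Gamma_0(6)$, Theorem A gives:

| $g$ | Order | Characteristic polynomial | Factorization |
|---|---|---|---|
| Fricke eigenvalue $-1$ | 2 | $\mathbf S^2-34\mathbf S+1$ | irreducible |
| Fricke eigenvalue $+1$ | 4 | $(\mathbf S^2-34\mathbf S+1)^2$ | irreducible |
| not a Fricke eigenform | 6 | $(\mathbf S^2-34\mathbf S+1)^3$ | orders 2 and 4 |

The first two rows agree with the operators computed in [1, §§3.1–3.2]. In particular, Au's fourth-order operator is irreducible. So none of its solutions satisfies a shorter recurrence, unless it is eventually zero.

**Level one.** Let $t=1/(j-j_0)$ with $j_0\ne0,1728$, and let $g=E_4$. Each of the two elliptic points contributes $2$, and $\nu=0$. So $L_{t,g}$ is irreducible of order $4$. Its characteristic polynomial is proportional to
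$$(1+j_0\mathbf S)^2\bigl(1+(j_0-1728)\mathbf S\bigr)^2,$$
in agreement with [1, §6.2].

**The bound (1) can be too large by an arbitrary factor.** Let $k\ge4$ be even, and put
$$t=j,\qquad g=E_k\Big/\prod_{r=1}^N(j-j_r).$$
Take the $j_r$ distinct, and different from $0$, $1728$ and the values of $j$ at the zeros of $E_k$. Each $\mathcal R_{j_r}$ is spanned by the sequence $j_r^n$, so $\nu=N$. Only $\tau=i$ contributes to $d(U)$, and it contributes at most $k/2$.

The minimal order is therefore at most $N+k/2$. The right side of (1) exceeds $(k-1)N$ by [1, Theorem 1.1], and neither refinement in [1] lowers it here. For $k=4$, the exact order is $N+2$, while (1) gives $3N+2$.
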